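# Short proofs of the main theorems on commutativity preserving extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jezernik and Moravec proved that the Bogomolov multiplier B₀(Q) parametrizes the central commutativity preserving extensions of a group Q. They used their theory to bound B₀(Q) in terms of the commuting probability of Q. We obtain their universal coefficient theorem by splitting a single abelian group, and deduce their classification up to isoclinism in a few lines. We then replace their structural proof of the probability bound by a dimension count. This gives explicit estimates: if cp(Q) ≥ ε and every Sylow subgroup of Q is generated by d elements, then exp B₀(Q) ≤ ε^(−1/2) and |B₀(Q)| ≤ ε^(−d/ε).

## 1. Statements and previous work

### Definitions

Let Q be a group and N an abelian group with trivial Q-action. A central extension 1 → N → E → Q → 1 is *commutativity preserving* (CP) if commuting elements of Q have commuting lifts in E. Since N is central, all their lifts then commute.

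A set-theoretic section s: Q → E defines a 2-cocycle ω by s(x)s(y) = ω(x,y)s(xy). The extension is CP exactly when

$$\omega(x,y)=\omega(y,x)\quad\text{whenever } xy=yx .$$

Such cocycles are called *CP cocycles*. Modulo coboundaries they form the group H²_CP(Q,N).

The *Bogomolov multiplier* is B₀(Q) = H₂(Q,ℤ)/M₀(Q). Here M₀(Q) is generated by the classes of the bar cycles [x|y] − [y|x] with xy = yx.

This is the same group as in [JM]. There H₂(Q,ℤ) is identified with the kernel of Q∧Q → Q′ by Miller's natural isomorphism [Mi], and M₀(Q) is generated by the x∧y with xy = yx. In both notations, M₀(Q) is the sum of the images of H₂(ℤ²,ℤ) under all homomorphisms ℤ² → Q; see also [Mo2, §2.2]. Miller's theorem is needed only for this change of notation.

For finite Q, let cp(Q) be the probability that two random elements commute. It equals k(Q)/|Q|, where k(Q) is the number of conjugacy classes.

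### The theorems

The main theorem of Jezernik and Moravec is the following.

**Theorem 1** ([JM, Theorem 3.1]). *For every group Q and every trivial Q-module N there is a split exact sequence*

$$0\to \operatorname{Ext}(Q^{\rm ab},N)\xrightarrow{\ \psi\ } H^2_{\rm CP}(Q,N)\xrightarrow{\ \varphi\ }\operatorname{Hom}(B_0(Q),N)\to 0,$$

*whose maps are induced by those of the classical universal coefficient sequence.*

We also prove the other form of their parametrization, and their concluding theorem.

**Theorem 2** ([JM, Theorem 3.8]). *For every group Q, the isoclinism classes of central CP extensions with quotient isomorphic to Q are in bijection with the orbits of Aut Q on the subgroups of B₀(Q).*

**Theorem 3.** *Let Q be a finite group with cp(Q) ≥ ε > 0, and suppose that each Sylow subgroup of Q is generated by d elements. Then*

$$\exp B_0(Q)\le \varepsilon^{-1/2}\qquad\text{and}\qquad |B_0(Q)|\le \varepsilon^{-d/\varepsilon}.$$

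Theorem 3 strengthens [JM, Theorem 7.6], which bounds the exponent by an unspecified function of ε and the order by an unspecified function of ε and d.

### Previous proofs

The only earlier proofs I know are those in [JM].

- Their proof of Theorem 1 starts from the classical universal coefficient theorem. It describes the two maps by inflation and by products of commutators of lifts, and then restricts the sequence to CP classes.
- Their proof of Theorem 2 uses the Hopf formula and the five-term exact sequence for B₀ from [Mo1]. It also uses two propositions of Beyl and Tappe [BT]. One of these has to be modified, and the details are omitted.
- Their proof of the qualitative form of Theorem 3 uses P. M. Neumann's structure theorem for groups of large commuting probability [Ne]. It also uses the theory of CP covers, two propositions comparing B₀ of a group with B₀ of a subgroup, the Ganea sequence, and an induction based on a diagram from [JM2].

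The earlier paper [JM2] proves that cp(Q) > 1/4 forces B₀(Q) = 0, through a structural study of minimal groups with nontrivial multiplier. Later exponent bounds, such as those in [Mo3] and [XZ], involve exp Q and the structure of Q rather than cp(Q).

### What is new

For Theorem 1, we impose the CP condition on chains before taking homomorphisms into N. Exactness and splitting then come from one direct sum decomposition, with no commutator calculations. The mechanism is that of the textbook proof of the universal coefficient theorem, but that theorem is not assumed. The only input is that subgroups of free abelian groups are free. The same construction gives Theorem 2 and the existence of CP covers.

For Theorem 3 the method is different from that of [JM], and it needs no structure theorem for Q. The key observation is that every character of B₀(Q) comes from a projective representation of degree at most ε^(−1/2). To my knowledge, this proof and the explicit bounds are new.

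The ingredients are classical. Counting projective representations by regular conjugacy classes, and bounding the order of a cocycle class by a determinant, are due to Schur [Sc]. An account that includes the Bogomolov multiplier is [KW]. Fibre products are a standard device in the theory of isoclinism. The transfer and the quotients Z/(Z∩X′) in Section 4 have counterparts in [JM, §6], which follows Jones and Wiegold.

## 2. Proof of Theorem 1

Let C be the free abelian group on symbols [x], for x ∈ Q. Let A be the abelian group with generators [x|y], for x, y ∈ Q, and relations

$$[x|y]+[xy|z]=[y|z]+[x|yz],\qquad\qquad [x|y]=[y|x]\ \text{ if } xy=yx .$$

Define ∂: A → C by ∂[x|y] = [x] + [y] − [xy]. The first family of relations kills the bar boundaries, and the second kills the generators of M₀(Q). So, directly from the definitions:

- ker ∂ = B₀(Q) and coker ∂ = Q^ab;
- the CP cocycles are the homomorphisms A → N;
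- the coboundaries are the maps f∘∂ with f ∈ Hom(C,N).

The image L = ∂A is a subgroup of C, hence free. Therefore

$$A\cong B_0(Q)\oplus L, \tag{1}$$

with ∂ the projection onto L. Applying Hom(−,N) and dividing by the coboundaries gives

$$H^2_{\rm CP}(Q,N)\;\cong\;\operatorname{Hom}(B_0(Q),N)\ \oplus\ \frac{\operatorname{Hom}(L,N)}{\{f|_L : f\in \operatorname{Hom}(C,N)\}} .$$

The second summand is Ext(Q^ab,N), because 0 → L → C → Q^ab → 0 is a free resolution. This is the required split sequence.

The map ψ sends the class of g: L → N to the class of g∘∂. The map φ restricts a cocycle to B₀(Q), that is, evaluates it on cycles. These are the formulas that define the maps of the classical sequence. ∎

## 3. Covers and isoclinism

For a central CP extension E with kernel N and cocycle ω: A → N, write θ_E: B₀(Q) → N for the restriction of ω. It does not depend on the section.

**Lemma.** *N ∩ E′ = θ_E(B₀(Q)).*

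*Proof.* The group E is generated by N and the elements s(x). Its defining relations are those of N, the centrality of N, and s(x)s(y) = ω(x,y)s(xy). Hence

$$E^{\rm ab}=(N\oplus C)\big/\{(\omega(a),-\partial a): a\in A\}.$$

So n ∈ N is trivial in E^ab if and only if n = ω(a) for some a with ∂a = 0. ∎

The projection A → B₀(Q) in (1) is itself a CP cocycle, and it restricts to the identity on B₀(Q). By the Lemma, it defines a central CP extension

$$1\to B_0(Q)\to G\to Q\to 1\qquad\text{with } B_0(Q)\le G'. \tag{2}$$

This is a *CP cover* in the sense of [JM].

Recall that an *isoclinism* between central extensions E₁ and E₂ with quotient Q is a pair of isomorphisms η: Q → Q and ξ: E₁′ → E₂′ such that

$$\xi(c_1(x,y))=c_2(\eta x,\eta y)\qquad(x,y\in Q).$$

Here cᵢ(x,y) is the commutator of lifts of x and y to Eᵢ.

**Proof of Theorem 2.** Let E₁ and E₂ be central CP extensions with quotient Q, kernels N₁ and N₂, and associated maps θ₁ and θ₂. Their fibre product E = E₁ ×_Q E₂ is a central CP extension with kernel N₁ × N₂, and θ_E = (θ₁,θ₂).

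The group E′ is generated by the pairs (c₁(x,y), c₂(x,y)), and it projects onto both E₁′ and E₂′. An isoclinism with η = id exists exactly when E′ is the graph of an isomorphism, that is, when both projections are injective on E′. By the Lemma, their kernels are

$$0\times\theta_2(\ker\theta_1)\qquad\text{and}\qquad \theta_1(\ker\theta_2)\times 0 .$$

So such an isoclinism exists if and only if ker θ₁ = ker θ₂.

For general η, compose E₁ → Q with η. This reduces to the previous case and replaces ker θ₁ by its image under B₀(η). Hence E₁ and E₂ are isoclinic if and only if ker θ₁ and ker θ₂ lie in the same orbit of Aut Q.

Finally, every subgroup U ≤ B₀(Q) occurs as such a kernel: take the extension G/U, with G as in (2). ∎

## 4. Proof of Theorem 3

Besides the theorems of Maschke and Wedderburn, and the finiteness of H₂(Q,ℤ) for finite Q, we use four textbook facts. See [Ro] for (a)–(c) and [Is, Chapter 6] for (d).

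- **(a)** For a subgroup S of a finite group G, the transfer homomorphism G → S/S′ sends each z ∈ S ∩ Z(G) to z^{|G:S|}S′.
- **(b)** Elements that generate a finite p-group S modulo S′ generate S.
- **(c)** A subgroup of index n in a d-generator group is generated by nd elements.
- **(d)** Every irreducible complex representation of a finite p-group is induced from a linear character of a subgroup.

Put m = ⌊ε^(−1/2)⌋ and N = B₀(Q). Let G be the finite group in (2), so that N ≤ Z(G) ∩ G′.

**Step 1. For each homomorphism λ: N → ℂ^× there is a representation of G, of degree n with 1 ≤ n ≤ m, in which every z ∈ N acts as the scalar λ(z).**

Let R be the quotient of ℂG by the relations z = λ(z), for z ∈ N. It has a basis (u_x), indexed by x ∈ Q, consisting of the images of chosen lifts. The product u_x u_y is a nonzero multiple of u_{xy}. Since G is a CP extension, u_x and u_y commute whenever x and y do.

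For x ∈ Q put

$$t_x=\sum_{y\in Q}u_y\,u_x\,u_y^{-1}.$$

Conjugation by any u_w permutes the terms, so t_x is central. It is supported on the conjugacy class of x, and its coefficient at u_x is |C_Q(x)| ≠ 0. Hence the centre of R has dimension at least k(Q) ≥ ε|Q|.

As a quotient of ℂG, the algebra R is a product of matrix algebras. There are at least ε|Q| factors, and their dimensions add up to |Q|. So some factor Mₙ(ℂ) has n² ≤ 1/ε. This factor gives the representation.

**Step 2. The exponent.**

Choose λ of order exp N, and take determinants in the representation from Step 1. The determinant is trivial on G′, which contains N, so λⁿ = 1. Thus

$$\exp N\le n\le m\le\varepsilon^{-1/2}.$$

**Step 3. The order.**

Let S be a Sylow p-subgroup of G. Then Z = N ∩ S is the Sylow p-subgroup of N, and S/Z is isomorphic to a Sylow p-subgroup of Q. The transfer G → S/S′ kills Z, since Z ≤ G′. As |G:S| is prime to p, (a) gives Z ≤ S′. By (b), S is generated by d elements.

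We count the linear characters λ of Z. Extend λ to N, apply Step 1, and take an irreducible constituent of the restriction to S. By (d), this constituent is induced from a line whose stabilizer X has index at most m in S. The group Z acts by scalars, so Z ≤ X. The action of X on the line is a linear character extending λ. Therefore:

> Every linear character of Z factors through Z/(Z∩X′), for some X with Z ≤ X ≤ S and |S:X| ≤ m.

Each such X is the stabilizer of 1 in some action of S on {1,…,m}. An action is determined by the images of d generators, so there are at most (m!)^d choices of X.

For each X, the group Z/(Z∩X′) embeds in the abelian group X/X′. By (c) it is therefore generated by md elements. These have order at most m by Step 2, so |Z/(Z∩X′)| ≤ m^{md}. Counting characters now gives

$$|Z|\le (m!)^d\,m^{md}\le m^{2md}.$$

By Step 2, only primes p ≤ m divide |N|. There are at most m of these, and m² ≤ 1/ε. Hence

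$$|N|\le m^{2m^2d}=(m^2)^{m^2d}\le\varepsilon^{-d/\varepsilon}.\qquad ∎$$

## 5. Consequences

**Corollary.** *Let Q be a finite group.*

1. *If cp(Q) > 1/4, then B₀(Q) = 0.*
2. *exp H₂(Q,ℤ) ≤ cp(Q)^(−1/2) · exp Q.*

*Proof.* Apply Theorem 3 with ε = cp(Q). In the first case it gives exp B₀(Q) < 2. For the second, M₀(Q) is generated by images of the groups H₂(D,ℤ) = Λ²D with D ≤ Q abelian, so it is killed by exp Q. ∎

Part 1 recovers [JM2, Corollary 1.2] using only Steps 1 and 2. The finer vanishing threshold for p-groups with p odd, also proved in [JM2], does not follow from our estimate. Part 2 makes [JM, Corollary 7.7] explicit.

The exponent bound in Theorem 3 is attained at ε = 1/4: there are groups of order 64 with cp(Q) = 1/4 and B₀(Q) ≅ C₂ [JM, Example 7.4].

## References

[BT] F. R. Beyl and J. Tappe, *Group Extensions, Representations, and the Schur Multiplicator*, Lecture Notes in Math. 958, Springer, 1982.

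[Is] I. M. Isaacs, *Character Theory of Finite Groups*, Academic Press, 1976.

[JM] U. Jezernik and P. Moravec, *Commutativity preserving extensions of groups*, arXiv:1510.01536. Numbering follows the arXiv text.

[JM2] U. Jezernik and P. Moravec, *Universal commutator relations, Bogomolov multipliers, and commuting probability*, J. Algebra 428 (2015); arXiv:1307.6533.

[KW] R. Kobayashi and H. Watanabe, *Projective representations, Bogomolov multiplier, and their applications in physics*, arXiv:2507.12515.

[Mi] C. Miller, *The second homology group of a group; relations among commutators*, Proc. Amer. Math. Soc. 3 (1952), 588–595.

[Mo1] P. Moravec, *Unramified Brauer groups of finite and infinite groups*, Amer. J. Math. 134 (2012); arXiv:1203.3190.

[Mo2] P. Moravec, *Computing Bogomolov multipliers and finitary Bogomolov multipliers of infinite groups*, arXiv:2609.23871.

[Mo3] P. Moravec, *On the exponent of Bogomolov multipliers*, J. Group Theory (2019); arXiv:1802.08877.

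[Ne] P. M. Neumann, *Two combinatorial problems in group theory*, Bull. London Math. Soc. 21 (1989), 456–458.

[Ro] D. J. S. Robinson, *A Course in the Theory of Groups*, 2nd ed., Springer, 1996.

[Sc] I. Schur, *Über die Darstellung der endlichen Gruppen durch gebrochene lineare Substitutionen*, J. Reine Angew. Math. 127 (1904), 20–50.

[XZ] Z. Xing and S. Zheng, *Schur multiplier exponents of finite p-groups: bounds and critical-class phenomena*, arXiv:2611.11865.
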